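# A proof of the Fon-der-Flaass conjecture on Turán's (3,4)-problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1988 Fon-der-Flaass gave a construction of 3-graphs from oriented graphs that contains all the Turán–Brown–Kostochka examples for the tetrahedron problem. He asked whether it can produce a counterexample to Turán's conjecture. We prove that it cannot. As a consequence, Turán's conjecture holds for tetrahedron-free 3-graphs with no induced $K_{1,k,k}$, for any fixed $k$. In both results the Kostochka configurations are asymptotically the only extremal examples. The proofs use no computer calculation.

## 1. Introduction

A *(3,4)-graph* is a 3-graph in which every four vertices contain an edge. Equivalently, its complement is $K_4^3$-free. Turán [12] conjectured that an $n$-vertex (3,4)-graph has edge density at least $4/9-o(1)$, that is, $\pi(K_4^3)=5/9$. The best general bound is $\pi(K_4^3)<0.557789$, due to Jeong, Park, Im, Lee and Yang [5].

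For an oriented graph $\Gamma$, let $F(\Gamma)$ be the 3-graph of those triples on which $\Gamma$ induces a subgraph with an isolated vertex or a vertex of out-degree 2. Fon-der-Flaass [3] showed that $F(\Gamma)$ is a (3,4)-graph whenever $\Gamma$ has no induced directed 4-cycle $\vec C_4$.

For example, let $R\subset\mathbb R$ be finite, with $r+r'\ne0$ for all $r,r'\in R$. Define $\Gamma_R$ on $\mathbb Z_3\times R$ by drawing the arc $(i,r)\to(i+1,r')$ if $r+r'<0$, and the reverse arc otherwise. The *Kostochka configurations* $F(\Gamma_R)$ are (3,4)-graphs of density $4/9+o(1)$. They are the examples of Turán, Brown [1] and Kostochka [6].

The *Fon-der-Flaass conjecture*, so named in [9], states that $F(\Gamma)$ has density at least $4/9-o(1)$ whenever $\Gamma$ has no induced $\vec C_4$.

### Previous results

Fon-der-Flaass proved the bound $3/7$. Razborov [9] improved it to $7/16$, and Phan [7] gave another proof of that bound. Razborov also obtained $4/9$ when $\Gamma$ is an orientation of a complete multipartite graph, or has arc density at least $2/3-\epsilon$ for a small absolute constant $\epsilon$. He reported a computation covering arc densities up to $2/3-0.013$.

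For general (3,4)-graphs, Razborov proved Turán's bound in two cases. In [8], no four vertices span exactly three edges. In [10], three particular five-vertex 3-graphs $H_1,H_2,H_3$ are all forbidden as induced subgraphs. The second class contains all Kostochka configurations.

### New results

Call a 3-graph $G$ *orientable* if it is a (3,4)-graph and $G\supseteq F(\Gamma)$ for some oriented graph $\Gamma$ on $V(G)$. Here $\Gamma$ is arbitrary and may contain induced copies of $\vec C_4$.

**Theorem 1.** *Every orientable 3-graph on $n$ vertices has at least $\frac2{27}n^3-\frac12n^2$ edges. In particular, the Fon-der-Flaass conjecture is true.*

Let $K_{a,b,c}$ be the complete tripartite 3-graph. Let $K^+_{k,k,k}$ be obtained from $K_{k,k,k}$ by adding all triples with two vertices in the first part and one in the second.

**Theorem 2.** *Fix $k\ge2$. A $K_4^3$-free 3-graph with no induced $K_{k,k,k}$ and no induced $K^+_{k,k,k}$ has density at most $5/9+o(1)$. In particular, this holds for $K_4^3$-free 3-graphs with no induced $K_{1,k,k}$.*

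The complement of $K_{1,2,2}$ is $H_1$. So already the case $k=2$ removes $H_2$ and $H_3$ from the theorem of [10]. The bound is attained by the complement of every Kostochka configuration.

**Theorem 3.** *Let $G_n$ be $n$-vertex (3,4)-graphs of density $4/9+o(1)$. Suppose that they are orientable, or that their complements satisfy the hypothesis of Theorem 2. Then, after deleting at most two vertices, $G_n$ differs from a Kostochka configuration in $o(n^3)$ triples.*

We do not prove Turán's conjecture in full.

### Method

Suppose the underlying graph of $\Gamma$ is complete tripartite, with parts of relative sizes $\frac13+\frac D2,\ \frac13+\frac D2,\ \frac13-D$. Counting triples then falls short of $4/9$ by a term of order $D^3$. Section 2 proves a lemma on directed 4-cycles that recovers a term of this order. Section 3 finds, in an arbitrary $\Gamma$, two sets to which the lemma applies. As in [9], these sets come from the neighbourhoods of two adjacent vertices. We choose the vertices greedily, in the spirit of Erdős's degree-majorization proof of Turán's theorem. Theorem 2 then follows by the Ramsey argument of [10].

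## 2. A cubic lemma

In a *weighted* oriented graph, we view a vertex $v$ of weight $w_v\ge0$ as an interval of length $w_v$. Its points are pairwise non-adjacent and inherit the arcs of $v$. We use the following notation.

- $|X|$ is the measure of $X$, and $e(X)$ is the measure of the set of arcs inside $X$.
- For disjoint $X,Y$, the numbers $e(X,Y)$ and $\bar e(X,Y)$ are the measures of the adjacent and the non-adjacent pairs in $X\times Y$.
- $N^+$ and $N^-$ denote out- and in-neighbourhoods, and $t_+=\max(t,0)$.

**Lemma 4.** *Let $\Gamma$ be a finite weighted oriented graph. Let $T$ be a family of triples of vertices such that every induced $\vec C_4$ contains a member of $T$, and put $\tau=\sum_{\{a,b,c\}\in T}w_aw_bw_c$. Let $A,B$ be disjoint vertex sets, and let $0\le L\le\min(|A|,|B|)$. Put*
$$\gamma(v)=\bigl(L-|N^+(v)\cap(A\cup B)|\bigr)_+,\qquad E=e(A)+e(B)+\tfrac45\bar e(A,B).$$
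*Then*
$$\mathcal P:=\frac12\int_{A\cup B}\gamma^2+\tau+LE\ \ge\ \frac{L^3}6 .$$

**Proof.** We may assume $V(\Gamma)=A\cup B$. Suppose the lemma fails.

*Step 1: a minimal counterexample.* Minimize $\mathcal P-L^3/6$ over all weightings bounded above by the given one and all admissible $L$. The minimum exists by compactness. It is negative, so $L>0$ there. Discard the vertices of weight zero. By homogeneity we may rescale so that $L=1$. Then $\mathcal P<1/6$.

Let $h(v)$ and $m(v)$ be the measures of the out-neighbours and the non-neighbours of $v$ on the opposite side. Let $i^+(v)$ and $i^-(v)$ be the measures of its out- and in-neighbours on its own side. Put $\tau(v)=\partial\tau/\partial w_v$. Note that
$$\gamma(v)\le(1-h(v))_+\le\gamma(v)+i^+(v).\tag{1}$$
For $x\in A$ define
$$\Phi(x)=\tfrac12\gamma(x)^2+\int_{N^+(x)\cap B}\gamma-\int_{N^-(x)\cap A}\gamma+\tau(x)+i^+(x)+i^-(x)+\tfrac45m(x),$$
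and define $\Phi$ on $B$ symmetrically.

The function $\mathcal P$ is continuously differentiable, with
$$\frac{\partial\mathcal P}{\partial L}=\int\gamma+E,\qquad \frac{\partial\mathcal P}{\partial w_x}\ge\Phi(x)-\int_B\gamma\quad(x\in A),$$
and symmetrically on $B$. For $x\in A$ and $y\in B$, we may decrease $w_x,w_y,L$ by the same small amount. Minimality therefore gives
$$\Phi(x)+\Phi(y)+E\le\tfrac12.$$
We shall find $x\in A$ with
$$\Phi(x)+\tau+\int_A\gamma^2+e(A)+2e(B)+\bar e(A,B)\ge\tfrac5{12}.\tag{2}$$
Adding the symmetric inequality for some $y\in B$ then gives the contradiction
$$\tfrac56\le\Phi(x)+\Phi(y)+2\tau+\int\gamma^2+3E\le\tfrac12+2\mathcal P<\tfrac56 .$$

*Step 2: two families of 4-cycles.* Choose $x\in A$ minimizing $h(x)+m(x)$. Put $a=\min(1,h(x))$ and $g=1-a$. Choose $Y\subseteq N^+(x)\cap B$ of measure $a$. For $y\in Y$, choose $X_y\subseteq N^+(y)\cap A$ of measure $\min(1,h(y))$, making the same choice for all points of one interval. For $z\in A$ put
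$$f(z)=|\{y\in Y:z\in X_y\}|,\qquad P(z)=|Y\setminus N^+(z)|,$$
and let
$$\mu=\int_Af,\qquad Q=\int_AfP .$$
Then $f\le P\le a$ and $\mu\le a$.

The set $B\setminus N^-(x)$ contains $Y$ and has measure $h(x)+m(x)$. Hence, for $z\in A$,
$$|N^+(z)\cap N^-(x)\cap B|\ge P(z)+\Delta(z)-m(z),$$
where $\Delta(z)=h(z)+m(z)-h(x)-m(x)\ge0$. We also have
$$\Delta(z)\ge g-\gamma(z)-i^+(z)-m(x).$$
This is trivial if $g=0$. Otherwise it follows from $h(x)=1-g$ and (1).

Choose $Z_z\subseteq N^+(z)\cap N^-(x)\cap B$ of the largest possible measure not exceeding 1. Since $P(z)+g\le1$, we get
$$|Z_z|\ge P(z)+\tfrac45\bigl(g-\gamma(z)-i^+(z)-m(x)\bigr)-m(z).$$

The *first family* consists of the cycles $x\to y\to z\to y'\to x$ with $y\in Y$, $z\in X_y$ and $y'\in Z_z$. Here $x$ is fixed, and $y'\notin Y$. Its three-dimensional measure $C_1=\int f(z)|Z_z|\,dz$ satisfies
$$C_1\ge Q+\tfrac45g\mu-\tfrac45\int_A f\gamma-\int_A fi^+-\tfrac45m(x)-\bar e(A,B).$$

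The *second family* consists of the cycles $y\to z\to y'\to z'\to y$ with $y,y'\in Y$, $z\in X_y$ and $z'\in X_{y'}$. Let $C_2$ be its measure, with each cycle counted once. The quadruples satisfying the membership conditions have measure $\mu^2$. Each of the conditions $z\to y'$ and $z'\to y$ fails on measure at most $Q$. So $C_2\ge\frac12\mu^2-Q$.

Now use $C_2\ge\frac{21}{25}C_2$, together with $\frac45f\gamma\le\frac4{25}f^2+\gamma^2$ and $\int f^2\le Q$. This gives
$$C_1+C_2\ge\tfrac{21}{50}\mu^2+\tfrac45g\mu-\int_A\gamma^2-\int_A fi^+-\tfrac45m(x)-\bar e(A,B).\tag{3}$$

*Step 3: an upper bound.* Each of these cycles contains a member of $T$ or has a chord. All the sets $Y,X_y,Z_z$ have measure at most 1. We bound each possibility in turn.

- *A member of $T$ containing the base point $x$, in the first family.* The roles of its other two points are determined, and the fourth point ranges over measure at most 1. The contribution is at most $\tau(x)$.
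- *Any other member of $T$.* In the first family such a triple meets $B\setminus Y$ and determines the cycle. In the second family it avoids $B\setminus Y$, and the fourth point ranges over $Y$ or over one set $X_y$. The joint contribution is at most $\tau$.
- *A chord $yy'$.* It has one end in $Y$ in the first family and two in the second. The remaining points range over measure at most 1. The joint contribution is at most $e(B)$.
- *A chord $xz$ in the first family.* For a given $z$, the cycles have measure $f(z)|Z_z|$. This is at most $a$, and by (1) it is at most $1-\gamma(z)$. The contribution is at most $a\,i^+(x)+i^-(x)-\int_{N^-(x)\cap A}\gamma$.
- *A chord $z\to z'$ in the second family.* The pair $(y,y')$ ranges over measure at most $P(z)(a-P(z))\le1-f(z)$. The contribution is at most $e(A)-\int_A fi^+$.

Comparing with (3), we obtain
$$\begin{aligned}\tfrac{21}{50}\mu^2+\tfrac45g\mu\le{}&\tau(x)+a\,i^+(x)+i^-(x)+\tfrac45m(x)-\int_{N^-(x)\cap A}\gamma\\&+\tau+\int_A\gamma^2+e(A)+e(B)+\bar e(A,B).\end{aligned}$$
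By (1) we also have
$$\tfrac12g^2\le\tfrac12\gamma(x)^2+g\,i^+(x),\qquad a-\mu\le\int_Y\gamma+e(B).$$
Adding these three inequalities shows that the left side of (2) is at least
$$\tfrac12g^2+a-\mu+\tfrac45g\mu+\tfrac{21}{50}\mu^2 .$$
This expression decreases in $\mu$ on $[0,a]$. At $\mu=a=1-g$ it equals $\frac5{12}+\frac3{25}(g-\frac16)^2$. This proves (2) and the lemma. ∎

## 3. Proof of Theorem 1

### 3.1 Counting

Let $G\supseteq F(\Gamma)$ be a (3,4)-graph on $V$, and give each vertex weight $1/n$. Put $T=G\setminus F(\Gamma)$ and $\tau=|T|/n^3$. An induced $\vec C_4$ contains no edge of $F(\Gamma)$, so it contains a member of $T$.

Let $d(z)=|N^+(z)|$. Let $M(z)$ be the set of vertices not adjacent to $z$, including $z$ itself, and put $\nu(z)=|M(z)|$. Let $bn^3$ be the number of triples spanning exactly one arc. Then
$$\int\nu=1-2\int d,\qquad\int e(M(z))\,dz=b,\qquad\int\bar e(M(z),V\setminus M(z))\,dz=2b.\tag{4}$$
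The sum $\sum_z\binom{n\nu(z)-1}2$ counts triples with no arc three times and triples with one arc once. Hence
$$|G|=\sum_z\binom{nd(z)}2+\frac13\sum_z\binom{n\nu(z)-1}2+\frac23bn^3+\tau n^3 .$$
Define
$$\varphi(r)=3r(1-r)-\tfrac23,\qquad\Psi=\int\varphi(\nu)-12b,\qquad\mathcal V=9\int(d-\tfrac13)^2+18\tau,$$
and put $\mathcal E=\mathcal V-\Psi$. Using (4) and $d+\nu\le1$, we get
$$\frac{18|G|}{n^3}\ge\frac43+\mathcal E-\frac9n.\tag{5}$$
It suffices to prove $\mathcal E\ge0$. We may therefore assume $\Psi>0$.

We shall use the identities
$$\varphi(r+t)=\varphi(r)+(3-6r)t-3t^2,\qquad r\varphi(r)=\tfrac13(r-\tfrac13)-3(r-\tfrac13)^3.\tag{6}$$

### 3.2 A partition

Put
$$\psi(z)=\varphi(\nu(z))-\tfrac94\bar e(M(z),V\setminus M(z))-\tfrac{15}2e(M(z)).$$
By (4), $\int\psi=\Psi$.

Choose $u$ maximizing $\psi$, and put $V_1=M(u)$ and $p_1=|V_1|$. Since $\varphi(p_1)\ge\Psi>0$, we have $\frac13+\Psi\le p_1<\frac23$. Next choose $v\notin V_1$ maximizing
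$$\psi(v)-\tfrac34p_1|M(v)\cap V_1|.$$
Put $V_2=M(v)\setminus V_1$, and let $V_3$ consist of the remaining vertices. It may be empty. Write
$$p_i=|V_i|=\tfrac13+\delta_i,\qquad\sigma=\delta_1^2+\delta_2^2+\delta_3^2,$$
$$e_i=e(V_i),\qquad m_{ij}=\bar e(V_i,V_j),\qquad a_i(z)=|M(z)\cap V_i|,$$
$$S=M(v)\cap V_1,\qquad s=|S|,\qquad A=V_1\setminus S,\qquad B=V_2 .$$
The choice of $u$ gives
$$\int_{V_1}\psi\le p_1\Bigl[\varphi(p_1)-\tfrac94(m_{12}+m_{13})-\tfrac{15}2e_1\Bigr].\tag{7}$$
For all $z$ and $i$ we also have
$$\bar e(V_i\cap M(z),V_i\setminus M(z))\ge a_i(z)(p_i-a_i(z))-e_i.\tag{8}$$

**Lemma 5.** *We have $p_2>p_3$ and $12p_2+\frac{15}4p_3\ge3$.*

**Proof.** Suppose that $\max(p_2,\frac{1-p_1}2)\le r\le\frac12$. We first show that
$$\varphi(p_2+s)-\varphi(r)\le3p_1s-\tfrac94s^2.\tag{9}$$
Put $t=p_2+s-r\le s$. If $t\le0$, the left side is nonpositive and (9) holds. Otherwise the left side is at most $3p_1t-3t^2$. For $s\le p_1/2$ this is at most $3p_1s-3s^2$. For $s\ge p_1/2$ it is at most
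$$\tfrac34p_1^2=3p_1s-\tfrac94s^2-\tfrac34(3s-p_1)(p_1-s).$$
This proves (9).

By (8), (9) and the choice of $v$, every $z\notin V_1$ satisfies
$$\psi(z)-\tfrac34p_1a_1(z)\le\psi(v)-\tfrac34p_1s\le\varphi(r)+\tfrac94e_1.$$
Integrate this over $V\setminus V_1$ and add (7). The terms $e_1,m_{12},m_{13}$ receive nonpositive coefficients, so
$$0<\Psi\le p_1\varphi(p_1)+(1-p_1)\varphi(r).$$

If $p_2\le p_3$, take $r=(1-p_1)/2$. By (6) the right side equals $-\frac94\delta_1^3<0$, a contradiction. So $p_2>p_3$.

If $p_2\le\frac14$ and $p_1\ge\frac35$, take $r=\frac14$. Since $p\varphi(p)$ decreases for $p\ge\frac35$, the right side is at most $\frac4{125}-\frac5{144}<0$, again a contradiction. Hence $p_2>\frac14$ or $p_2+p_3>\frac25$. In the first case the second assertion is clear. In the second, $12p_2+\frac{15}4p_3\ge\frac{63}8(p_2+p_3)>3$. ∎

In particular, $p_3<\frac13$ and $p_2>\frac16$.

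**Lemma 6.** *Suppose $\eta\ge0$ satisfies*
$$9\eta\le3-6p_3\le\tfrac92p_i+18\eta\qquad(i=1,2).\tag{10}$$
*Then*
$$\mathcal E\ge9\int(d-\tfrac13+\eta)^2+18\tau+c_1e_1+c_2e_2+c_3\bar e(A,B)+\rho-\Theta,\tag{11}$$
*where*
$$c_i=\tfrac{15}2p_i-\tfrac94p_3-18\eta\quad(i=1,2),\qquad c_3=\tfrac32p_1+\tfrac94p_2+18\eta,$$
$$\rho=\tfrac94p_2\,\bar e(S,A)+p_2s\bigl(\tfrac94p_1+6p_2-3+3s\bigr),\qquad\Theta=-9\delta_1\delta_2\delta_3-9\eta(\sigma-\eta).$$

**Proof.** Since $M(v)=S\cup B$, the choice of $v$ gives
$$\begin{aligned}\int_{V_2}\psi\le\tfrac34p_1m_{12}+p_2\Bigl[&\varphi(p_2+s)-\tfrac34p_1s-\tfrac{15}2\bigl(e_2+e(S,B)\bigr)\\&-\tfrac94\bigl(\bar e(S,A)+\bar e(A,B)+m_{23}\bigr)\Bigr].\end{aligned}\tag{12}$$

Now let $z\in V_3$. Write $a_i=a_i(z)$, and let $d_3$ be the measure of its neighbours in $V_3$. Then $\nu(z)=p_3+t$, where $t=a_1+a_2-d_3$. For $i=1,2$, the function
$$q_i(\xi)=(\tfrac92p_i+9\eta)\xi-\tfrac94\xi^2$$
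is nonnegative and increasing on $[0,p_i]$. We claim that
$$(3-6p_3-9\eta)t-3t^2\le q_1(a_1)+q_2(a_2).$$
If $t\le0$, the left side is nonpositive by (10). Otherwise write $t=t_1+t_2$ with $0\le t_i\le a_i$. By (10), the left side is at most $q_1(t_1)+q_2(t_2)$. This proves the claim.

Together with (6) and (8), the claim gives
$$\psi(z)\le\varphi(p_3)+\sum_{i=1}^2(\tfrac94p_i+18\eta)a_i-9\eta d_3+\tfrac94(e_1+e_2).$$
Hence
$$\int_{V_3}\psi\le p_3\varphi(p_3)+\sum_{i=1}^2(\tfrac94p_i+18\eta)m_{i3}-18\eta e_3+\tfrac94p_3(e_1+e_2).\tag{13}$$

Finally, $\int d=\frac13-\frac\sigma2+\sum_i e_i-\sum_{i<j}m_{ij}$. Therefore
$$\mathcal V=9\int(d-\tfrac13+\eta)^2+18\tau+9\eta(\sigma-\eta)+18\eta\Bigl(\sum_{i<j}m_{ij}-\sum_ie_i\Bigr).$$
Subtract (7), (12) and (13) from this identity. The terms $m_{13},m_{23},e_3$ cancel, and $\sum p_i\varphi(p_i)=-9\delta_1\delta_2\delta_3$ by (6).

The coefficient of $m_{12}=\bar e(A,B)+\bar e(S,B)$ is $\frac32p_1+18\eta$. Since $\frac{15}2p_2>1>\frac32p_1$, the terms in $\bar e(S,B)$ and $e(S,B)$ total at least $\frac32p_1p_2s$. This yields (11). ∎

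### 3.3 The case $p_2<1/3$

Take $18\eta=(3-6p_3-\frac92p_2)_+$. Then (10) holds, because $p_1>p_2$. By Lemma 5 and $p_1>\frac13$,
$$c_2=\min\bigl(\tfrac{15}2p_2-\tfrac94p_3,\ 12p_2+\tfrac{15}4p_3-3\bigr)\ge0,$$
$$c_1-\tfrac94p_2=\min\bigl(\tfrac{39}4p_1-\tfrac94,\ \tfrac{21}4p_1+\tfrac32p_3-\tfrac34\bigr)\ge0 .$$
Since $e_1+\bar e(S,A)\ge s(p_1-s)$ and $6p_2>3-3p_1$, it follows that
$$c_1e_1+\rho\ge p_2s(\tfrac92p_1+6p_2-3)\ge0.$$

Also $3-6p_3-\frac92p_2\le6\delta_1-\frac12\le18\delta_1^2$, so $\eta\le\delta_1^2$. Moreover $\sigma\ge\frac32\delta_1^2$ and $\delta_1\delta_2\delta_3>0$. Thus (11) gives
$$\mathcal E\ge9\int(d-\tfrac13+\eta)^2+18\tau+\tfrac92\eta\delta_1^2\ge0.\tag{14}$$

### 3.4 The case $p_2\ge1/3$

Put
$$D=\delta_1+\delta_2=\tfrac13-p_3\in(0,\tfrac13],\qquad\varepsilon=\tfrac12|\delta_1-\delta_2|\le\tfrac D2,$$
and take
$$\eta=\tfrac\sigma2=\tfrac34D^2+\varepsilon^2=D^2-\delta_1\delta_2\le D^2 .$$

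*Checking (10).* We have $9\eta\le1\le3-6p_3$. For $\{i,j\}=\{1,2\}$,
$$\tfrac92p_i+18\eta-(3-6p_3)=18\bigl[(D-\tfrac16)^2-\delta_i(\delta_j-\tfrac14)\bigr].$$
This is nonnegative if $\delta_j\le\frac14$. Otherwise $\delta_i(\delta_j-\frac14)\le(D-\frac14)^2\le(D-\frac16)^2$, so it is again nonnegative.

*The terms involving $S$.* Put
$$c=\min(c_1,c_2)=\tfrac74+6D-\tfrac{27}2D^2-\tfrac{15}2\varepsilon-18\varepsilon^2 .$$
Since $\varepsilon\le D/2$, we have $c\ge\frac74+\frac94D-18D^2\ge\frac12$. So $c_1e_1\ge c\,e(A)+\frac12e(S,A)$. Furthermore,
$$\begin{aligned}\tfrac12e(S,A)+\rho&\ge\tfrac12s(p_1-s)+p_2s\bigl(\tfrac94\delta_1+6\delta_2-\tfrac14+3s\bigr)\\&\ge s\bigl(\tfrac12p_1-\tfrac14p_2+\tfrac34\delta_1+2\delta_2\bigr)\ \ge\ \tfrac54Ds .\end{aligned}$$
Thus (11) gives
$$\mathcal E\ge9\int(d-\tfrac13+\eta)^2+18\tau+c\bigl(e(A)+e(B)\bigr)+c_3\bar e(A,B)+\tfrac54Ds-\Theta.\tag{15}$$

*Bounding $\Theta$.* Put $L_0=D-\frac34D^2$ and $L=D-\eta=L_0-\varepsilon^2$. Then
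$$\tfrac23D\le D-D^2\le L\le L_0\le\min(D,\tfrac14).$$
Let
$$\kappa_0=\tfrac38\bigl[1-(1-\tfrac{15}4D)^2\bigr]=\tfrac{45}{16}D-\tfrac{675}{128}D^2\in[0,\tfrac38].$$
We have the identity
$$\tfrac94D^3-\tfrac{81}{16}D^4=\tfrac38\bigl[L_0^2-D^2(1-\tfrac{15}4D)^2\bigr],$$
and its right side is at most $\kappa_0L_0^2$. Using $L_0^2\le L^2+2D\varepsilon^2$ and $L^2\le D/4$, we get
$$\Theta=\tfrac94D^3-9D\varepsilon^2-9\eta^2\le\kappa_0L_0^2-9D\varepsilon^2\le(\kappa_0-33\varepsilon^2)L^2 .$$
Put $\kappa=(\kappa_0-33\varepsilon^2)_++\frac D{100}$. Then
$$\kappa L^2\ge\Theta+\frac{D^3}{225}.\tag{16}$$

We claim that
$$\kappa\le3L,\qquad6\kappa\le c,\qquad\tfrac{24}5\kappa\le c_3,\qquad3\kappa L\le\tfrac54D.\tag{17}$$

The first inequality holds because $\kappa_0+\frac D{100}\le3D-3D^2$.

For the second, note that $\frac{6D}{100}\le\frac1{50}$ and $c\ge\frac12$, and that
$$\begin{aligned}c-6(\kappa_0-33\varepsilon^2)&=\tfrac74-\tfrac{87}8D+\tfrac{1161}{64}D^2-\tfrac{15}2\varepsilon+180\varepsilon^2\\&\ge18(D-\tfrac{29}{96})^2+180(\varepsilon-\tfrac1{48})^2+\tfrac{15}{512}\ >\ \tfrac1{50}.\end{aligned}$$

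For the third, $c_3\ge\frac54+\frac32D+\frac{27}2D^2$, so $c_3-\frac{24}5\kappa_0\ge\frac14+(1-6D)^2$.

The fourth follows from $\kappa\le\frac38+\frac1{300}$ and $L\le D$.

*Applying the cubic lemma.* Apply Lemma 4 to $A,B$ with the parameter $(L-s)_+$. This is admissible because $p_1,p_2\ge L$. For $z\in A\cup B$,
$$L-s-|N^+(z)\cap(A\cup B)|\le L+p_3-d(z)=\tfrac13-\eta-d(z).$$
Hence
$$\frac12\int(d-\tfrac13+\eta)^2+\tau+L\Bigl(e(A)+e(B)+\tfrac45\bar e(A,B)\Bigr)\ge\frac{(L-s)_+^3}6\ge\frac{L^3-3L^2s}6 .$$
Multiply by $6\kappa/L$, and use (15), (16) and (17). We obtain
$$\mathcal E\ge\kappa L^2-3\kappa Ls+\tfrac54Ds-\Theta\ge\frac{D^3}{225}>0.\tag{18}$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

We use the following fact, as in [10, §3]. It combines Erdős's theorem on complete partite hypergraphs [2] with the product Ramsey theorem [4, Theorem 5.1.5].

> Fix a 3-graph $J$ on $[\ell]$, an integer $K$ and $\alpha>0$. Suppose $n$ is large and the $n$-vertex 3-graph $H$ has at least $\alpha n^\ell$ induced copies of $J$. Then there are disjoint $K$-sets $U_1,\dots,U_\ell\subseteq V(H)$ with two properties. Every transversal induces $J$, with $U_i$ representing $i$. Whether a triple in $\bigcup U_i$ is an edge depends only on the sizes of its intersections with the sets $U_i$.

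Let $H$ satisfy the hypothesis of Theorem 2, and suppose such sets exist with $K=\max(k,4)$. We show that the complement of $J$ is orientable.

Write $i\to j$ if the triples with two vertices in $U_i$ and one in $U_j$ are edges of $H$. Since $H$ is $K_4^3$-free:

- each $U_i$ is independent;
- we never have both $i\to j$ and $j\to i$, so this defines an oriented graph $\Gamma$;
- if $i\to j$ and $i\to l$, then $ijl\notin J$.

Suppose a triple $ijl\in J$ spans at most one arc of $\Gamma$. Then $U_i\cup U_j\cup U_l$ induces $K_{K,K,K}$ or $K^+_{K,K,K}$, which is excluded. So $J$ is disjoint from $F(\Gamma)$. As $J$ is $K_4^3$-free, its complement is orientable.

It follows that, for fixed $\ell$, a random $\ell$-set induces an orientable 3-graph in the complement of $H$ with probability $1-o(1)$. By Theorem 1 and averaging, the complement of $H$ has density at least $\frac49-\frac3\ell-o(1)$. Now let $\ell\to\infty$.

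The last assertion of the theorem holds because both forbidden 3-graphs contain an induced $K_{1,k,k}$. ∎

## 5. Proof of Theorem 3

Suppose first that $G_n\supseteq F(\Gamma)$ is orientable, and use the notation of Section 3. By (5), $\mathcal E\to0$.

*The underlying graph.* We claim that $\Psi\to0$. Certainly $\Psi=\mathcal V-\mathcal E\ge-o(1)$. Suppose $\Psi\ge\alpha>0$ along a subsequence. Then $\delta_1\ge\alpha$, so (18) eventually rules out the case $p_2\ge\frac13$. Now (14) forces $\eta\to0$ and then $\mathcal V\to0$, a contradiction.

So $\Psi\to0$ and $\mathcal V\to0$. By (4), $\int(\nu-\frac13)\to0$. Since
$$\Psi=\int(\nu-\tfrac13)-3\int(\nu-\tfrac13)^2-12b,$$
we get $b\to0$ and $\int(\nu-\frac13)^2\to0$. Thus, by (4), almost every vertex $z$ satisfies
$$\nu(z)=\tfrac13+o(1),\qquad e(M(z))+\bar e(M(z),V\setminus M(z))=o(1).$$
For such a $z$, almost every $z'\notin M(z)$ has $|M(z)\cap M(z')|=o(1)$. We can therefore choose three such vertices whose sets $M(z)$ are almost disjoint.

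After deleting at most two vertices and changing $o(n^2)$ pairs, $\Gamma$ becomes an orientation of a complete tripartite graph with parts $W_i$ ($i\in\mathbb Z_3$), each with $q=\lfloor n/3\rfloor$ vertices. Since $\mathcal V\to0$, it has $o(q^4)$ induced copies of $\vec C_4$, and $\sum_z|\deg^+(z)-q|=o(q^2)$.

*The orientation.* For $z\in W_i$, let $\beta(z)$ be its number of out-neighbours in $W_{i+1}$. Order each part by nonincreasing $\beta$. Let $N_i$ be the $0/1$ matrix of arcs from $W_i$ to $W_{i+1}$. Its row sums are the values of $\beta$ on $W_i$. The sum of column $y$ differs from $\beta(y)$ by $\theta_y=|\deg^+(y)-q|$.

For columns $y<y'$, let $P$ and $P'$ count the rows with patterns $01$ and $10$. Then $PP'$ counts induced 4-cycles, and $P-P'\le\theta_y+\theta_{y'}$. So
$$P\le\sqrt{PP'}+\theta_y+\theta_{y'}.$$
By Cauchy–Schwarz, the rows of $N_i$ contain $o(q^3)$ patterns $01$ in total.

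Move the ones in every row to the left, obtaining a matrix $\Lambda_i$. A row that changes in $2j$ places contained at least $j^2$ patterns $01$. Hence $N_i\approx\Lambda_i$, where $\approx$ means equality outside $o(q^2)$ entries.

The matrix $\Lambda_i$ is nonincreasing along rows and columns. Its column sums agree with the row sums of $\Lambda_{i+1}$ up to a total error of $o(q^2)$. Hence $\Lambda_{i+1}\approx\Lambda_i^{\mathsf T}$. Applying this three times gives $\Lambda_0\approx\Lambda_0^{\mathsf T}$. So every $N_i\approx\Lambda$, where $\Lambda$ is the entrywise minimum of $\Lambda_0$ and $\Lambda_0^{\mathsf T}$.

The matrix $\Lambda$ is symmetric and nonincreasing. Either its first row consists of ones or its last row consists of zeros. By induction there are distinct reals $r_1,\dots,r_q$, with all sums $r_j+r_l$ nonzero, such that $\Lambda(j,l)=1$ exactly when $r_j+r_l<0$. Indeed, take $r_1$ very negative in the first case and $r_q$ very positive in the second.

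Thus $\Gamma$ differs from $\Gamma_R$ in $o(n^2)$ pairs, where $R=\{r_1,\dots,r_q\}$. So $G_n$ contains all but $o(n^3)$ edges of $F(\Gamma_R)$. Their densities agree asymptotically, which proves the orientable case.

*The hypothesis of Theorem 2.* Fix a 3-graph $J$ that is not an induced subgraph of any Kostochka configuration, and fix $\alpha>0$. By the orientable case, there is $\zeta>0$ with the following property for all large $\ell$. In every orientable $\ell$-vertex 3-graph of density at most $\frac49+\zeta$, the induced density of $J$ is at most $\alpha$.

By Section 4, a random $\ell$-set of $G_n$ is orientable with probability $1-o(1)$, and it then has density at least $\frac49-\frac3\ell$. Its expected density is $\frac49+o(1)$. So its density exceeds $\frac49+\zeta$ with probability at most $3/(\zeta\ell)+o(1)$. Letting $\ell\to\infty$ and then $\alpha\to0$ shows that the induced density of $J$ in $G_n$ tends to zero.

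The induced removal lemma of Rödl and Schacht [11] states the following. If each member of a possibly infinite family has induced density $o(1)$ in $G_n$, then changing $o(n^3)$ triples leaves no induced copy of any member. Apply it to the family of all such $J$. Then $G_n$ is within $o(n^3)$ triples of an induced subgraph of a Kostochka configuration. That subgraph is orientable and has density $\frac49+o(1)$, so the orientable case finishes the proof. ∎
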